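\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfK}{\mathbf K}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\Cr}{\operatorname{Cr}}

\title[A Priori Bounds via a Unimodal Model]{A Priori Bounds for H\'enon-like Renormalization via a Unimodal Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

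\begin{abstract}
We give a short proof of the \emph{a priori} bounds of Crovisier, Lyubich, Pujals and Yang for regularly renormalizable H\'enon-like maps of bounded type. The one-dimensional profiles of the return maps are iterates of one another up to super-exponentially small errors. We absorb these errors into a single smooth unimodal map, and apply the classical one-dimensional argument to that map. The only outside result used is the Koebe principle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

A renormalization theory starts from {\it a priori} bounds: estimates that keep the rescaled return maps under control, however deep the renormalization. For real unimodal maps, such bounds go back to Guckenheimer \cite{Gu} and Sullivan \cite{Su}, and their proof is short. The intervals of a periodic cycle are disjoint, the shortest one has definite space around it, and the Koebe principle turns this space into a bound on distortion (see \cite[Chapter VI]{dMvS}).

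In dimension two, de Carvalho, Lyubich and Martens \cite{DCLM} and Hazard \cite{Ha} treated strongly dissipative H\'enon-like maps by perturbing the one-dimensional theory. Crovisier, Lyubich, Pujals and Yang \cite{CLPY3} replaced the smallness of the Jacobian by a Pesin-type regularity condition on the return maps, which arose in \cite{CLPY1}, and proved a priori bounds under this condition. Yang \cite{Y} deduced the convergence of renormalization from them.

The proof in \cite{CLPY3} is the only one we know of. It rests on the regular charts of \cite{CLPY2}, on limiting charts at a critical value, and on a combinatorial result from \cite{Y}. The one-dimensional argument is then carried out inside the two-dimensional dynamics, with projections from many depths inserted along the orbit of an arc and later removed. The proof given here needs none of these ingredients. We show that a deep return of the H\'enon-like map is modeled by the return of an actual unimodal map with bounded geometry, to which the one-dimensional argument applies as it stands.

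\subsection{Statement of the Main Theorem}

An interval map is {\it unimodal} if it has exactly one critical point, and its second derivative there is not zero. Let $B\subset\bbR^2$ be a rectangle. A diffeomorphism $F:B\to F(B)\Subset B$ is {\it H\'enon-like} if
$$
F(x,y)=(f(x,y),x)
$$
and each $f(\cdot,y)$ is unimodal. A {\it H\'enon-like return} of period $R$ consists of a domain $\cB\Subset B$ with
$$
F^R(\cB)\Subset\cB,\qquad F^i(\cB)\cap\cB=\varnothing\quad\text{for }0<i<R,
$$
and a $C^2$-diffeomorphism $\Psi$ from $\cB$ onto a rectangle, preserving the foliation by horizontal lines, such that $\Psi\circ F^R\circ\Psi^{-1}$ is H\'enon-like. For $N\in\bbN\cup\{\infty\}$, the returns
\begin{equation}\label{eq.returns}
\{(F^{R_n},\Psi_n:\cB^n\to B^n)\}_{n=1}^N
\end{equation}
are {\it nested} if $\cB^1\Supset\cB^2\Supset\ldots$ and $1=:R_0<R_1<\ldots$. The ratios $r_n:=R_{n+1}/R_n$ are then integers. The returns are of {\it $\bfb$-bounded type} if $2\le r_n\le\bfb$ for all $n$.

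Roughly, a return is {\it regular} if the vertical foliation of its chart is contracted at a steady exponential rate that dominates the transverse behavior (Definition \ref{defn.reg}). The return map folds a horizontal arc into a curve with a quadratic tangency to that foliation, and the {\it fold constants} $(\kappa,n_*)$ measure the non-degeneracy of this tangency (Definition \ref{defn.fold}). The {\it distortion} along a horizontal arc $\gamma$ is
$$
\Dis(F^R,\gamma):=\sup_{q,q'\in\gamma}\frac{\|\partial_xF^R(q)\|}{\|\partial_xF^R(q')\|}.
$$

\begin{mainthm}
There is a universal $d\geq1$ with the following property. Let $F:B\to B$ be a $C^4$-H\'enon-like map with $N\in\bbN\cup\{\infty\}$ nested $(L,\epsilon,\lambda)$-regular returns \eqref{eq.returns} of $\bfb$-bounded type, where $\epsilon\le\bfb^{-d}$, and with fold constants $(\kappa,n_*)$. Then
$$
\Dis(F^{R_n},\gamma)\le\bfK
$$
for every $1\le n\le N$ and every horizontal arc $\gamma\subset\cB^n$. The constant $\bfK$ depends only on
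\begin{equation}\label{eq.data}
L,\ \epsilon,\ \lambda,\ \bfb,\ B,\ \|F\|_{C^4},\ \|DF^{-1}\|,\ \kappa,\ n_*.
\end{equation}
\end{mainthm}

\begin{rem}
This is the Main Theorem of \cite{CLPY3} with its standing conditions written out. There, $\epsilon$ is also small in terms of a power of $\bfb$, and the bound is a function of the curvature $\kappa_F>0$ of the fold \cite[Remark 1.2 and Theorem 6.5]{CLPY3}, which supplies our fold constants (see Subsection \ref{subsec.fold}). We need $C^4$ rather than $C^6$ smoothness. We also do not need the assumption, made in \cite[Section 6]{CLPY3}, that the last return is twice more renormalizable.
\end{rem}

\begin{rem}
Fold constants always exist when $N<\infty$. For $N=\infty$, the positivity of $\kappa_F$ is inferred in \cite[Proposition 3.4 and Theorem 3.5]{CLPY3} from the convergence of the tangencies at finite depths. Since a limit of quadratic tangencies can be degenerate, we neither use nor reprove this inference. We treat the curvature as one of the data on which the bound depends, and claim nothing when it vanishes.
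\end{rem}

\subsection{Sketch of the Proof}

We use the height $h_m$ of the returning point as the first coordinate on $\cB^m$. The $m$th return then has a unimodal profile $g_m:I_m\to I_m$, and the intervals $I_m$ are nested. The chain rule and regularity give
$$
g_{m+1}\approx g_m^{r_m}\qquad\text{and}\qquad h_{m+1}\approx g_m^{r_m-1}\circ h_m,
$$
with errors of order about $\lambda^{R_m}$ (Section \ref{sec.thin}). If these were equalities, the theorem would be one-dimensional.

We turn them into equalities, working from a deep level $\ell$ back to a fixed level $n_0$. Suppose that $g_{m+1}$ has been replaced by a nearby map $G_{m+1}$. We alter $g_m$ near $I_{m+1}$ only, so that the $r_m$th iterate of the new map $G_m$ equals $G_{m+1}$ on the part of $I_{m+1}$ that matters. There is room to do so because this part is separated from the rest of its orbit (Section \ref{sec.structure}). The errors do not accumulate, because the error inherited from level $m+1$ is roughly the square of the error at level $m$, or smaller. The outcome is one unimodal map with uniform $C^3$-bounds and a periodic cycle of intervals (Section \ref{sec.model}). Sullivan's argument (Appendix \ref{sec.koebe}) bounds the distortion along this cycle.

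The separation requires two further levels, so we take $\ell=n-2$. To pass from $\ell$ to $n$, we observe that the return map cannot contract the distance between two disjoint invariant compact sets (Section \ref{sec.apriori}).

The plan of reducing to dimension one and applying the Koebe principle is that of \cite{CLPY3}. Lemma \ref{thin} is a weak form of estimates in \cite[Section 3]{CLPY3}, and Section \ref{sec.structure} plays the role of \cite[Proposition 6.5]{Y}; we prove both directly. Our coordinates, and the comparison of $g_{m+1}$ with an iterate of $g_m$, are modeled on \cite{DCLM, Ha}. Unimodal maps with prescribed small-scale behavior are built scale by scale, for a different purpose, in \cite{CMMT}. To our knowledge, the exact model of Section \ref{sec.model} is new.

\subsection{Notations and conventions}\label{subsec.notation}

A constant is {\it uniform} if it depends only on \eqref{eq.data}. We write $K$ for uniform constants, and $a\asymp b$ if $K^{-1}\le a/b\le K$. We set $\pi_v(x,y):=y$.

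When working {\it at depth $m$}, we put
$$
\delta=\delta_m:=\lambda^{R_m},
$$
and write $\Lambda$ for any number of the form $K\delta^{-C\epsilon}$, where $C$ is bounded by a universal polynomial in $\bfb$. Its value may grow from one occurrence to the next. Thus $R_m\le\Lambda$; a composition of at most $\bfb^4$ maps of $C^4$-norm at most $\Lambda$ has $C^4$-norm at most $\Lambda$; and a $\Lambda$ at depth $m+1$ or $m+2$ is also a $\Lambda$ at depth $m$.

Only finitely many such numbers occur in the proof, and the list of constants $K,C$ is the same at every depth. We can therefore fix $d$, and a uniform $n_0\ge n_*$, so that all of them satisfy
$$
\Lambda\le\delta^{-1/10}\qquad\text{when }m\ge n_0.
$$
Except in Lemma \ref{thin}, all depths are at least $n_0$. Note that $\delta_{m+1}^{1/2}\le\delta_m$.

We write $a\approx b$ if $|a-b|\le\Lambda\delta$, and use the same symbol for $C^k$-norms. A set {\it lies near} $X$ if it is contained in the $\Lambda\delta$-neighborhood of $X$. Two sets are {\it far} if their distance is at least $1/\Lambda$. Two elementary facts are used throughout.
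\begin{itemize}
\item If a $\Lambda$-Lipschitz map sends $X$ near $Z$ and $X'$ near $Z'$, and $Z,Z'$ are far, then $X,X'$ are far.
\item Among maps of $C^3$-norm at most $\Lambda$, the relation $\approx$ in $C^3$ is preserved by composition on either side with a map of $C^4$-norm at most $\Lambda$.
\end{itemize}

\section{Precise Definitions}\label{sec.defn}

\subsection{Charts}

We take the rectangles $B^n$ to be closed. Open ones can be exhausted by closed subrectangles, which does not affect the constants.

The second coordinate of $\Psi_n^{-1}(u,w)$ is a function $\eta(w)$ of $w$ alone. Since the return is H\'enon-like, the point $F^{R_n}\circ\Psi_n^{-1}(u,w)$ has height $\eta(u)$. Replacing $\Psi_n$ by $(\eta\times\eta)\circ\Psi_n$ changes neither the two foliations nor the H\'enon-like form. So we may assume that
$$
\Psi_n(x,y)=(h_n(x,y),y),\qquad\text{where}\quad h_n:=\pi_v\circ F^{R_n}.
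$$
Write $B^n=I_n\times J_n$ and
$$
F_n(u,y):=\Psi_n\circ F^{R_n}\circ\Psi_n^{-1}(u,y)=(f_n(u,y),u).
$$
Then $I_n=\pi_v(F^{R_n}(\cB^n))$, so $I_{n+1}\subset I_n$. Fix any $y_n\in J_n$. The {\it profile} of the $n$th return is the unimodal map
$$
g_n:=f_n(\cdot,y_n):I_n\to I_n,
$$
and we denote its critical point by $c_n$. We extend $g_n$ to the $1$-neighborhood $\hat I_n$ of $I_n$ by its Taylor polynomials of degree $4$ at the endpoints.

\subsection{Regularity}

Let $E^h$ be the horizontal direction. On $\cB^n$, let $E^v:=\ker Dh_n$ be the vertical direction of the chart. Note that $DF^{R_n}(E^v)=E^h$. Jacobians are taken in absolute value, unless stated otherwise.

\begin{defn}[{\cite[Definition 2.1]{CLPY3}}]\label{defn.reg}
Let $L\ge1$ and $\epsilon,\lambda\in(0,1)$. The $n$th return is {\it $(L,\epsilon,\lambda)$-regular} if $\measuredangle(E^v,E^h)>1/L$ on $\cB^n$, and if for all $q\in\cB^n$, $q'\in F^{R_n}(\cB^n)$, $s\in\{0,1\}$ and $1\le j\le R_n$, the numbers
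$$
\frac{\|DF^j|_{E^v_q}\|^{s+1}}{(\Jac_qF^j)^s}
\qquad\text{and}\qquad
\frac{(\Jac_{q'}F^{-j})^s}{\|DF^{-j}|_{E^h_{q'}}\|^{s+1}}
$$
belong to $[L^{-1}\lambda^{(1+\epsilon)j},L\lambda^{(1-\epsilon)j}]$. These two conditions are called {\it forward} and {\it backward regularity}.
\end{defn}

\subsection{The fold}\label{subsec.fold}

The curve $\Gamma_n(u):=F^{R_n}\circ\Psi_n^{-1}(u,y_n)$ is the image of a horizontal arc, parameterized by height. Since $g_n=h_n\circ\Gamma_n$, it is tangent to $E^v$ exactly at $u=c_n$, and the tangency is quadratic.

\begin{defn}\label{defn.fold}
The numbers $\kappa>0$ and $n_*\in\bbN$ are {\it fold constants} if
$$
\measuredangle(\Gamma_n'(u),E^v)\ge\kappa|u-c_n|\qquad\text{for all }u\in I_n\text{ and }n_*\le n\le N.
$$
\end{defn}

In the setting of \cite[Theorem 3.5]{CLPY3}, beyond a depth determined by the data, the curves $\Gamma_n$ are graphs with second derivative at least $\kappa_F/2$ in uniformly bounded straightening charts. So that depth, and a uniform multiple of $\kappa_F$, are fold constants.

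\section{Thinness of the Return Maps}\label{sec.thin}

\begin{lem}\label{thin}
For $1\le m\le N$, the following estimates hold on $\cB^m$ and $B^m$.
\begin{enumerate}[i)]
\item $\|F^j\|_{C^4}\le\Lambda$ for $0\le j\le R_m$.
\item $1/\Lambda\le|\partial_xh_m|\le\|DF^{R_m}\|\le K|\partial_xh_m|$ at every point.
\item $\|\Psi_m^{\pm1}\|_{C^4}\le\Lambda$, $\|f_m\|_{C^4}\le\Lambda$ and $\|\partial_yf_m\|_{C^3}\le\Lambda\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R=R_m$, $q\in\cB^m$ and $q_j=F^j(q)$. Choose orthonormal frames at the points $q_j$ with second vector along $DF^j(E^v_q)$, so that $DF^j(q)$ is lower triangular with positive diagonal entries $\alpha_j,\beta_j$. For $0\le i\le j\le R$,
\begin{equation}\label{eq.matrix}
DF^{j-i}(q_i)=\begin{bmatrix}\alpha_j/\alpha_i&0\\ \zeta_{ij}&\beta_j/\beta_i\end{bmatrix},
\qquad
|\zeta_{ij}|\le\|DF\|\sum_{k=i}^{j-1}\frac{\beta_j}{\beta_{k+1}}\cdot\frac{\alpha_k}{\alpha_i}.
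\end{equation}
Forward regularity says that $\beta_j$ and $\beta_j/\alpha_j$ lie in $[L^{-1}\lambda^{(1+\epsilon)j},L\lambda^{(1-\epsilon)j}]$. Hence $\alpha_j^{\pm1}\le\Lambda$, $\beta_j/\beta_i\le\Lambda$ and $\beta_R\le\Lambda\delta$. In particular, $\|DF^{j-i}(q_i)\|\le\Lambda$.

i) For $2\le k\le4$, the chain rule gives $D^kF^{j+1}(q)=DF(q_j)D^kF^j(q)+\Theta_j$. Here $\Theta_j$ is a universal polynomial in the derivatives of $F$ at $q_j$ and the derivatives of $F^j$ at $q$ of order less than $k$. Thus
$$
D^kF^j(q)=\sum_{i<j}DF^{j-i-1}(q_{i+1})\,\Theta_i,
$$
and i) follows by induction on $k$.

ii) The second vector of the frame at $q_R$ is horizontal. So $\|Dh_m(q)\|=\alpha_R$, and
$$
|\partial_xh_m(q)|=\alpha_R\sin\measuredangle(E^v_q,E^h_q)\asymp\alpha_R\geq1/\Lambda.
$$
Backward regularity at $q_R$ with $s=1$ reads
$$
\frac{\beta_R}{\beta_k}\,\alpha_k\le L\lambda^{(1-\epsilon)(R-k)}\alpha_R\qquad\text{for }0\le k\le R.
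$$
This gives $\beta_R\le L\alpha_R$. Since $\beta_k/\beta_{k+1}\le\|DF^{-1}\|$, it also bounds the sum for $\zeta_{0R}$ in \eqref{eq.matrix} by $\alpha_R$ times a geometric series. Hence $\|DF^R(q)\|\le K\alpha_R$.

iii) The first two bounds follow from i) and ii), because $\det D\Psi_m=\partial_xh_m$. By i), the derivatives of orders $1,2,3$ of
$$
\log\Jac F^R=\sum_{j<R}(\log\Jac F)\circ F^j
$$
are at most $\Lambda$. As $\Jac_qF^R=\alpha_R\beta_R\le\Lambda\delta$, we get $\|\Jac F^R\|_{C^3}\le\Lambda\delta$. Finally,
$$
-\partial_yf_m=\det DF_m=\left(\frac{(\partial_xh_m)\circ F^R}{\partial_xh_m}\,\det DF^R\right)\circ\Psi_m^{-1}.\qedhere
$$
\end{proof}

Here are two consequences. First, $|g_m'|=\|Dh_m\|\,\|\Gamma_m'\|\sin\measuredangle(\Gamma_m',E^v)$ and $\|\Gamma_m'\|\ge1$, so
\begin{equation}\label{eq.fold}
|g_m'(u)|\ge|u-c_m|/\Lambda\qquad\text{for }u\in I_m.
\end{equation}
Second, integrating $\partial_yf_m$ shows that $f_m(u,y)\approx g_m(u)$ in $C^3$. Therefore $h_m\circ F^{R_m}=f_m\circ\Psi_m\approx g_m\circ h_m$, and by iteration
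\begin{equation}\label{eq.semi}
h_m\circ F^{kR_m}\approx g_m^k\circ h_m\qquad\text{in }C^3(\cB^m),\text{ for }0\le k\le\bfb^4.
\end{equation}

\section{1D-Like Structure}\label{sec.structure}

\subsection{Pieces}

Let $n\in\{m+1,m+2\}$ with $n\le N$. We work at depth $m$, and write $g=g_m$ and $r=R_n/R_m$. Define
$$
Y_i:=\pi_v\circ F^{iR_m}\circ\Psi_n^{-1}:B^n\to\bbR\qquad\text{for }i\ge0.
$$
For $1\le i\le r$, the {\it $(m,n)$-pieces} and their {\it marked points} are
$$
P_i:=Y_i(B^n)\subset I_m\qquad\text{and}\qquad z_i:=Y_i(c_n,y_n)\in P_i.
$$
The pieces are compact intervals, and we read their indices modulo $r$. We have $Y_i(B^n)\subset P_i$ for every $i\ge1$. Also $Y_r(u,y)=u$ and $Y_{2r}=f_n$, so $P_r=I_n$ and $z_r=c_n$. By \eqref{eq.semi},
\begin{equation}\label{eq.shift}
g^k\circ Y_i\approx Y_{i+k}\qquad\text{in }C^3(B^n),\text{ for }1\le i\le r\text{ and }0\le k\le\bfb^4.
\end{equation}
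In particular, $g^k(P_i)$ lies near $P_{i+k}$. Moreover,
\begin{equation}\label{eq.tower}
g_n\approx g^r\ \text{ in }C^3(I_n)\qquad\text{and}\qquad h_n\approx g^{r-1}\circ h_m\ \text{ in }C^3(\cB^n).
\end{equation}

\begin{lem}\label{pieces}
The following statements hold.
\begin{enumerate}[i)]
\item For $1\le i\le r$, we have $|\partial_uY_i|\ge1/\Lambda$ and $\partial_yY_i\approx0$. For $i<r$, we have $|(g^{r-i})'|\ge1/\Lambda$ and $|g'|\ge1/\Lambda$ on $P_i$.
\item $c_n\approx c_m$.
\item The marked point $z_i$ is far from every piece other than $P_i$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Differentiating $g^{r-i}\circ Y_i(u,y)\approx u$, we get
$$
(g^{r-i})'(Y_i)\,\partial_uY_i\approx1\qquad\text{and}\qquad(g^{r-i})'(Y_i)\,\partial_yY_i\approx0.
$$
All factors, including those in the chain rule for $(g^{r-i})'$, are at most $\Lambda$ in modulus. So each factor of the first product is at least $1/\Lambda$ in modulus, and $\partial_yY_i\approx0$.

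ii) We have $0=g_n'(c_n)\approx(g^{r-1})'(g(c_n))\,g'(c_n)$, and $g(c_n)$ lies near $P_1$. So $g'(c_n)\approx0$ by i), and \eqref{eq.fold} applies.

iii) Since $g'(z_r)\approx0$ and $|g''|\le\Lambda$, part i) shows that $z_r$ is far from $P_1,\ldots,P_{r-1}$. If $j\ne i$, then $g^{r-i}$ sends $z_i$ near $z_r$, and sends $P_j$ near one of these pieces.
\end{proof}

\subsection{Separation}

Two pieces may almost touch, as in period doubling. A definite gap appears when we look two levels deeper. For $m\le N-2$, let $W_m\subset I_m$ be the convex hull of the $(m,m+2)$-pieces. Equivalently, $W_m$ is the convex hull of $\bigcup_{k\ge1}\pi_v(F^{kR_m}(\cB^{m+2}))$.

\begin{lem}\label{gap}
Let $m\le N-3$, and let $Q$ be an $(m,m+1)$-piece other than $I_{m+1}$. Then $W_{m+1}$ is far from $Q$.
\end{lem}

\begin{proof}
Let $P_i$ and $z_i$, $1\le i\le r$, be the $(m+1,m+3)$-pieces and their marked points. Note that $r\ge4$. Put $\hat g=g_m^{r_m}$. By \eqref{eq.semi}, for $k\le r$ the map $\hat g^k$ sends $Q$ near $Q$ and $P_i$ near $P_{i+k}$. Moreover,
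$$
\hat g^{r-i}(z_i)\approx c_{m+3}\approx c_{m+1}.
$$
By Lemma \ref{pieces} iii), $c_{m+1}$ is far from $Q$. Hence every $z_i$ is far from $Q$.

Two of the marked points are on the same side of $Q$; say $z_j$ is between $z_i$ and $Q$. The interval $P_i$ contains $z_i$ but not $z_j$, so it is far from $Q$. Every piece is sent near $P_i$ by some $\hat g^k$. Thus every piece is far from $Q$, and so are the endpoints of $W_{m+1}$. Finally, $Q$ is not contained in $W_{m+1}$, because the marked point of $Q$ is outside $I_{m+1}$.
\end{proof}

\subsection{No contraction between pieces}

The next lemma is where we use that the cycle of $\cB^n$ is disjoint in the plane.

\begin{lem}\label{expand}
Let $a\in P_i$ and $b\in P_j$ be points of two different $(m,n)$-pieces. Then $|(g^r)'(w)|\ge1/2$ for some $w$ in the closed interval between $a$ and $b$.
\end{lem}

\begin{proof}
The sets
$$
S_k:=\Psi_m\big(F^{(k-1)R_m}(\cB^n)\big)=(Y_k,Y_{k-1})(B^n),\qquad1\le k\le r,
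$$
are disjoint compact subsets of $B^m$, and $F_m^r(S_k)\subset S_k$. Use the norm $\|(u,y)\|:=|u|+\delta^{1/2}|y|$. Let $z=(u,y)\in S_i$ and $z'=(u',y')\in S_j$ be a closest pair of points. By symmetry, assume that $u\le u'$.

By \eqref{eq.semi}, $F_m^r$ is within $\Lambda\delta$ in $C^1$ of the map $(u,y)\mapsto(g^r(u),g^{r-1}(u))$. Hence
$$
\|z-z'\|\le\|F_m^r(z)-F_m^r(z')\|\le\Big(\max_{[u,u']}|(g^r)'|+\Lambda\delta^{1/2}\Big)|u-u'|+\Lambda\delta|y-y'|.
$$
It follows that $u<u'$, and that $|(g^r)'(w)|\ge3/4$ for some $w\in[u,u']$.

By Lemma \ref{pieces} i), $S_k$ is a union of graphs of slope at most $\Lambda$, over intervals whose endpoints are within $\Lambda\delta$ of those of $P_k$. Sliding $z$ to the right along its graph would bring it closer to $z'$, since $\Lambda\delta^{1/2}<1$. So $z$ is the right endpoint of its graph, and $u\approx\max P_i\ge a$. Likewise, $u'\approx\min P_j\le b$. Thus $a-\Lambda\delta\le w\le b+\Lambda\delta$. Moving $w$ by at most $\Lambda\delta$ puts it between $a$ and $b$, and changes $(g^r)'(w)$ by at most $\Lambda\delta$.
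\end{proof}

\section{The Unimodal Model}\label{sec.model}

A {\it cycle} of an interval map $G$ is a sequence of pairwise disjoint, non-degenerate compact intervals $U_1,\ldots,U_p$ such that $G:U_k\to U_{k+1}$ is a diffeomorphism for $k<p$, and $G(U_p)\subset U_1$.

Fix $n_0+2\le n\le N$ and a horizontal arc $\gamma\subset\cB^n$, parameterized by $x$. Put $\ell:=n-2$ and $W:=W_\ell$. Note that $h_\ell(\gamma)\subset W$. We first make $W$ invariant.

\begin{lem}\label{top}
There is an affine map $\sigma$ such that $G_\ell:=\sigma\circ g_\ell$ satisfies, at depth $\ell$,
$$
\sigma'\approx1,\qquad G_\ell\approx g_\ell\ \text{ in }C^3(\hat I_\ell),\qquad c_\ell\in G_\ell(W)\subset W.
$$
\end{lem}

\begin{proof}
Consider the $(\ell,n)$-pieces; there are $r\ge4$ of them. The interval $g_\ell(W)$ is contained in the convex hull of the images of $c_\ell$ and of the two endpoints of $W$. Each of these three points lies near a piece, so $g_\ell(W)$ lies near $W$. By Lemma \ref{pieces} iii), $|W|\ge1/\Lambda$. Let $\sigma$ be the increasing affine map that sends the convex hull of $W\cup g_\ell(W)$ onto $W$. All claims except $c_\ell\in G_\ell(W)$ follow.

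If $c_\ell\notin G_\ell(W)$, then $G_\ell$ is monotone on the invariant interval $G_\ell(W)$. Setting $u_k:=G_\ell^{k-1}(z_1)$, we see that the sequence $u_2,u_4,u_6,\ldots$ is monotone. By \eqref{eq.shift}, $u_2$ and $u_{2r+2}$ lie near $P_2$, and hence so does $u_4$. But $u_4\approx z_4$, which is far from $P_2$.
\end{proof}

\begin{prop}[Unimodal model]\label{model}
For $n_0\le m\le\ell$, there exist a $C^3$-map $G_m:\hat I_m\to\bbR$, a cycle $U_1,\ldots,U_p$ of $G_m$, and a $C^1$-map $H_m:\gamma\to U_1$ with the following properties.
\begin{enumerate}[i)]
\item $U_p=W$, $\;G_m^p=G_\ell$ on $W$, and $G_m^{p-1}\circ H_m=h_\ell$ on $\gamma$.
\item $\|G_m-g_m\|_{C^3(\hat I_m)}\le\delta_m^{1/2}$ and $\|H_m-h_m\|_{C^1(\gamma)}\le\delta_m^{1/2}$.
\item The cycle is contained in the $\delta_m^{1/2}$-neighborhood of $W_m$.
\end{enumerate}
\end{prop}

\begin{proof}
For $m=\ell$, take $G_\ell$ from Lemma \ref{top}, $p=1$ and $H_\ell=h_\ell|_\gamma$. Now suppose that $G_{m+1}$, $H_{m+1}$ and $U_1,\ldots,U_p$ have been constructed. We work at depth $m$, with $g=g_m$, $r=r_m$, and the $(m,m+1)$-pieces $Q_1,\ldots,Q_r=I_{m+1}$. The errors in ii) and iii) at level $m+1$ are at most $\delta_{m+1}^{1/2}\le\delta$. In particular, the intervals $U_k$ lie in the $\delta$-neighborhood $W'$ of $W_{m+1}$.

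\smallskip\noindent{\it The inverse branch.}
By Lemma \ref{pieces} i), $|(g^{r-1})'|\ge1/\Lambda$ on a $1/\Lambda$-neighborhood of $Q_1$. By \eqref{eq.shift}, $I_{m+1}$ lies near $g^{r-1}(Q_1)$. So the inverse $\psi$ of this branch of $g^{r-1}$ is defined on a $1/\Lambda$-neighborhood of $I_{m+1}$, and $\|\psi\|_{C^4}\le\Lambda$. Applying $\psi$ to \eqref{eq.tower} gives
\begin{equation}\label{eq.psi}
\psi\circ g_{m+1}\approx g\ \text{ in }C^3(I_{m+1})\qquad\text{and}\qquad\psi\circ h_{m+1}\approx h_m\ \text{ in }C^3(\cB^{m+1}).
\end{equation}
The fourth derivatives are at most $\Lambda$, so the first relation persists on $W'$.

\smallskip\noindent{\it The maps.}
The function $e:=\psi\circ G_{m+1}-g$ satisfies $e\approx0$ in $C^3(W')$. Extend it to $\hat I_m$ by its cubic Taylor polynomials at the endpoints of $W'$. By Lemma \ref{gap}, there is a bump function $\chi$ with $\|\chi\|_{C^3}\le\Lambda$ that equals $1$ on $W'$ and vanishes on a $1/\Lambda$-neighborhood of $Q_1\cup\ldots\cup Q_{r-1}$. Define
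$$
G_m:=g+\chi e\qquad\text{and}\qquad H_m:=\psi\circ H_{m+1}.
$$
Then $G_m\approx g$ in $C^3$, and $H_m\approx h_m$ in $C^1$ by \eqref{eq.psi}. Since $\Lambda\delta\le\delta^{1/2}$, this proves ii).

\smallskip\noindent{\it The cycle.}
For $1\le i\le r$ and $1\le k\le p$, define
$$
U'_{(k-1)r+i}:=g^{i-1}\circ\psi(U_k).
$$
In particular, $U'_{kr}=U_k$. Each endpoint of $W_{m+1}$ has the form $h_{m+1}(q)$, where $q$ is in the forward $F^{R_{m+1}}$-orbit of $\cB^{m+3}$. By \eqref{eq.psi} and \eqref{eq.semi},
$$
g^{i-1}\circ\psi(h_{m+1}(q))\approx\pi_v(F^{iR_m}(q))\in Q_i\cap W_m.
$$
The map $g^{i-1}\circ\psi$ is monotone and $\Lambda$-Lipschitz on $W'$. Hence $U'_{(k-1)r+i}$ lies near the interval $Q_i\cap W_m$. This proves iii). It also shows that $G_m=g$ on $U'_j$ when $r\nmid j$, whereas $G_m=\psi\circ G_{m+1}$ on $U'_{kr}$. Therefore $G_m:U'_j\to U'_{j+1}$ is a diffeomorphism for $j<pr$, and $G_m(U'_{pr})\subset U'_1$. Furthermore,
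$$
G_m^r=G_{m+1}\ \text{ on each }U_k\qquad\text{and}\qquad G_m^{r-1}\circ H_m=H_{m+1},
$$
which gives i), with $pr$ in place of $p$.

It remains to check disjointness. If two of the intervals $U'_j$ met, then iterating forward we would find some $U_k$ that meets either another $U_{k'}$, or an interval lying near some $Q_i$ with $i<r$. The first is impossible by induction, and the second by Lemma \ref{gap}.
\end{proof}

\section{A Priori Bounds}\label{sec.apriori}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{thin} ii), it suffices to show that $|\partial_xh_n|$ varies by a uniformly bounded factor along $\gamma$. For $n<n_0+2$, this follows from the same lemma, since $R_n\le\bfb^{n_0+1}$. Let $n\ge n_0+2$, and keep the notation of Section \ref{sec.model}.

\smallskip\noindent{\it Step 1. The model has a uniformly quadratic critical point.}
We work at depth $n_0$, where $\Lambda$ is a uniform constant. Let $G=G_{n_0}$, $H=H_{n_0}$ and $U_1,\ldots,U_p$ be given by Proposition \ref{model}. The cycle lies in the $\delta^{1/2}$-neighborhood $I^*$ of $I_{n_0}$. Put $c:=c_\ell\in U_p$ and $v:=G(c)$. Since $(G^p)'(c)=G_\ell'(c)=0$ and $G^{p-1}|_{U_1}$ is a diffeomorphism, we have $G'(c)=0$. So $|g_{n_0}'(c)|\le\delta^{1/2}$, and \eqref{eq.fold} gives $|c-c_{n_0}|\le\Lambda\delta^{1/2}$.

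On $I^*$, write $G'(u)=(u-c)\,\xi(u)$ and $G(u)=v+(u-c)^2\omega(u)$, where
$$
\xi(u)=\int_0^1G''(c+t(u-c))\,dt,\qquad\omega(u)=\int_0^1t\,\xi(c+t(u-c))\,dt.
$$
Let $u'$ be the point of $I_{n_0}$ closest to $u$. Then $\xi(u)$ is within $\Lambda\delta^{1/2}$ of
$$
\int_0^1g_{n_0}''(c_{n_0}+t(u'-c_{n_0}))\,dt,
$$
whose modulus is at least $1/\Lambda$ by \eqref{eq.fold}. Thus $\xi$ and $\omega$ have the same constant sign, $|\xi|\asymp|\omega|\asymp1$, and both functions are uniformly bounded in $C^1$. Consequently,
$$
G=v\pm\varphi^2,\qquad\text{where}\quad\varphi(u):=(u-c)\sqrt{|\omega(u)|}\quad\text{and}\quad\varphi'=\frac{|\xi|}{2\sqrt{|\omega|}}.
$$
So $\log\varphi'$ has uniformly bounded variation. Extend $\varphi$ affinely to a $C^1$-diffeomorphism of $\bbR$, and redefine $G$ outside $I^*$ by the same formula.

\smallskip\noindent{\it Step 2. Bounds at depth $\ell$.}
By Lemma \ref{top}, $c\in G^p(U_p)$. So Proposition \ref{real bounds} shows that $G^{p-1}$ has uniformly bounded distortion on $U_1$. Say $|(G^{p-1})'|\asymp A$ on $U_1$. By Proposition \ref{model} ii) and Lemma \ref{thin}, $|H'|\asymp1$. Proposition \ref{model} i) now gives
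\begin{equation}\label{eq.level l}
|\partial_xh_\ell|\asymp A\ \text{ on }\gamma\qquad\text{and}\qquad|g_\ell'(u)|\asymp A|u-c|\ \text{ for }u\in W\setminus\{c\}.
\end{equation}
Since $c\in W$ and $|g_\ell(W)|\le2|W|$, integration yields $A|W|\le K$. Hence $|g_\ell'|\le K$ on $W$.

\smallskip\noindent{\it Step 3. From depth $\ell$ to depth $n$.}
We work at depth $\ell$, with $g=g_\ell$ and the $(\ell,n)$-pieces $P_1,\ldots,P_r$. Let $u\in P_i$ with $i<r$. By Lemma \ref{expand}, there is a point $w\in W$ between $u$ and $c_n\in P_r$ with $|(g^r)'(w)|\ge1/2$. The points $g(w),\ldots,g^{r-1}(w)$ lie near $W$, so $|g'|\le K$ at each of them. As $r\le\bfb^2$, it follows that $|g'(w)|\ge1/K$.

By Lemma \ref{pieces}, $c\approx c_n$ and $u$ is far from $c_n$. So $|w-c|\le|u-c|$, and \eqref{eq.level l} gives $|g'(u)|\ge1/K$. We have shown that
$$
|g'|\asymp1\qquad\text{on }P_1\cup\ldots\cup P_{r-1}.
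$$

For $q\in\gamma$, the point $g^{i-1}(h_\ell(q))$ lies near $P_i$, and by \eqref{eq.tower},
$$
\partial_xh_n(q)\approx\partial_xh_\ell(q)\prod_{i=1}^{r-1}g'\big(g^{i-1}(h_\ell(q))\big).
$$
The errors are negligible, because $|\partial_xh_n|\ge1/\Lambda$ on $\gamma$ and $|g'|\ge1/\Lambda$ on these pieces. Therefore $|\partial_xh_n|\asymp A$ on $\gamma$.
\end{proof}

\appendix

\section{Distortion Theorems for 1D Maps}\label{sec.koebe}

Let $T\Subset M$ be bounded intervals, and let $M_-,M_+$ be the components of $M\setminus T$. Their {\it cross-ratio} is
$$
\Cr(M,T):=\frac{|M||T|}{|M_-||M_+|}.
$$
We say that $T$ is {\it $\tau$-inside} $M$ if $|M_\pm|\ge\tau|T|$. A diffeomorphism $\phi$ of $M$ is {\it $\nu$-controlled} if $\Cr(\phi(M'),\phi(T'))\ge\nu\Cr(M',T')$ for all $T'\Subset M'\subset M$.

\begin{thm}[Koebe principle {\cite[Chapter IV, Theorem 1.2]{dMvS}}]\label{koebe}
Let $\phi:M\to\phi(M)$ be a $\nu$-controlled $C^1$-diffeomorphism, with $\nu>0$. If $\phi(T)$ is $\tau$-inside $\phi(M)$, then the distortion $\sup_T|\phi'|/\inf_T|\phi'|$ is bounded in terms of $\nu$ and $\tau$.
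\end{thm}

The following is the classical shortest interval argument (\cite{Su}, \cite[Chapter VI]{dMvS}). We include the proof to show what the constant depends on.

\begin{prop}[Real bounds]\label{real bounds}
Let $G=v\pm\varphi^2$, where $\varphi$ is an increasing $C^1$-diffeomorphism of $\bbR$ and $\log\varphi'$ has total variation at most $V$. Let $c=\varphi^{-1}(0)$, and let $U_1,\ldots,U_p$ be a cycle of $G$ with $c\in G^p(U_p)$. Then the distortion of $G^{p-1}$ on $U_1$ is bounded in terms of $V$.
\end{prop}

\begin{proof}
Since $c\in U_p$, we have $v\in U_1$. So $T_0:=G^{-1}(U_1)$ is an interval containing $U_p$. The intervals $T_k:=G^k(T_0)\subset U_k$, $1\le k\le p$, are disjoint. Moreover, $c\in T_p\subset T_0$, and $v$ is an endpoint both of $T_1$ and of the half-line $G(\bbR)$. Say that a compact interval {\it isolates $T_k$} if it contains $T_k$ and contains no other one of $T_1,\ldots,T_p$.

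Suppose that $M_k$ isolates $T_k$, with $k\ge2$. Then $v\notin M_k$, since otherwise $M_k\supset T_1$. So $M_k$ has a diffeomorphic preimage $M_{k-1}$ on the same side of $c$ as $U_{k-1}$. This preimage isolates $T_{k-1}$. Indeed, it does not contain $T_p\ni c$, and if it contains $T_j$ with $j<p$, then $M_k\supset T_{j+1}$. Repeating, we obtain a diffeomorphism $G^{k-1}:M_1\to M_k$, where each $M_i$ isolates $T_i$.

A point belongs to at most three of the $M_i$: the corresponding $T_i$ can contain the point, be the nearest one on its left, or be the nearest one on its right. Hence the oscillations $o_i$ of $\log\varphi'$ on $M_i$ add up to at most $3V$. On $M_i$, the map $\varphi$ is $e^{-2o_i}$-controlled. Squaring is $1$-controlled on each side of $0$. Thus $G^{k-1}|_{M_1}$ is $\nu$-controlled, with $\nu:=e^{-6V}$.

Now let $T_k$ be the shortest of $T_1,\ldots,T_p$, and let $M_k$ be the concentric interval of twice its length. Then $M_k$ isolates $T_k$, and $\Cr(M_k,T_k)=8$. Hence $\Cr(M_1,T_1)\le8/\nu$, so $T_1$ is $(\nu/8)$-inside $M_1$. Put $M_0:=G^{-1}(M_1)$. Taking square roots, and using that the distortion of $\varphi$ is at most $e^V$, we see that $T_0$ is $\tau$-inside $M_0$ for some $\tau=\tau(V)>0$. Then so is $U_p\subset T_0$.

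Finally, $M_0$ isolates $T_p$, because $M_0\supset T_j$ with $1\le j<p$ would imply $M_1\supset T_{j+1}$. Pulling $M_0$ back as above, we get a $\nu$-controlled diffeomorphism $G^{p-1}$ from a neighborhood of $U_1$ onto $M_0$. Theorem \ref{koebe} completes the proof.
\end{proof}

\end{document}
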